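\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Automorphisms of 3-Manifolds\\ without Optimal Representatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\tM{\widetilde M}
\def\tg{\tilde g}
\def\cL{\mathcal L}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lk}{lk}

\begin{document}
\maketitle

\begin{abstract}
Every mapping class of a closed surface contains a homeomorphism each of whose iterates has least topological entropy in its isotopy class. We show that this part of Nielsen--Thurston theory is false in dimension three, even after passing to a power.

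On the connected sum of a 3-torus and sixteen copies of $S^2\times S^1$ we construct a mapping class $f$ such that every homeomorphism homotopic to a nonzero power of $f$ has entropy strictly greater than Bowen's lower bound, although that bound is asymptotically sharp for high powers. Hence no lower bound for entropy which is homogeneous under iteration is attained in these classes. On connected sums of copies of $S^2\times S^1$ alone, we construct classes in which the bound is not attained, but which have a power in which a smooth diffeomorphism attains it.

Both results follow from a rigidity theorem: in the classes considered, a homeomorphism attaining the bound must preserve a certain link up to link homotopy.
\end{abstract}

\section{Introduction}\label{Intro}

The Nielsen--Thurston classification selects, in each isotopy class of automorphisms of a surface, a representative whose dynamics cannot be simplified. Carvalho and Oertel \cite{CO} set out to do the same for 3-manifolds, looking in each class for a best representative, of minimal growth rate. For a general reducible manifold they first write the automorphism as a composition of two others, which they treat separately. The purpose of this paper is to show that a best representative need not exist.

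Our 3-manifolds are connected and oriented. As in \cite{CO}, an {\it automorphism} is a self-homeomorphism, and a {\it sphere body} of genus $k$ is the connected sum $\#_k(S^2\times S^1)$. We measure the growth of an automorphism $g$ by its topological entropy $h(g)$, which does not depend on any decomposition of the manifold.

\begin{defn}
An automorphism $g$ is {\it optimal} if, for every $k\ge1$, the iterate $g^k$ has least entropy in its isotopy class.
\end{defn}

The growth rate of an automorphism $\Phi$ of a finitely generated group is $\sup_\gamma\limsup_k\frac1k\log|\Phi^k(\gamma)|$, where $|\cdot|$ is word length. For an automorphism $f$ of a closed manifold, let $\gr(f)$ be the larger of the growth rates of $f_*$ and $f_*^{-1}$ on the fundamental group. By a theorem of Bowen \cite{Bo},
\[
h(g)\ge\gr(f)\quad\text{for every automorphism $g$ homotopic to $f$.}
\]
Since $\gr(f^k)=k\gr(f)$, an automorphism attaining this bound is optimal. On a closed surface the Thurston normal form attains it, see \cite[Expos\'e 10]{FLP} and \cite{Ko}. Kobayashi \cite{Ko} began the study of the corresponding question for 3-manifolds. Our main result is the following.

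\begin{thm}\label{TorusTheorem}
Let $M'$ be any closed 3-manifold, for example $S^3$, and let $M=M'\,\#\,T^3\,\#_{16}(S^2\times S^1)$. There is an orientation-preserving diffeomorphism $f$ of $M$ with the following properties.

1) For each $n\ge1$, every automorphism $g$ homotopic to $f^n$ satisfies $h(g)>n\gr(f)$.

2) There are $C^\infty$ diffeomorphisms $f_n$ isotopic to $f^n$ with $h(f_n)/n\to\gr(f)$.
\end{thm}

\begin{corollary}\label{NoOptimal}
No nonzero power of $f$ is isotopic to an optimal automorphism. In fact, if $g$ is isotopic to a nonzero power of $f$, then every sufficiently high iterate of $g$ is isotopic to a $C^\infty$ diffeomorphism of strictly smaller entropy.
\end{corollary}

\begin{proof}
Inverting $g$ if necessary, suppose it is isotopic to $f^n$ with $n\ge1$. Then $h(g^k)/k=h(g)$, while $h(f_{nk})/k$ tends to the smaller number $n\gr(f)$.
\end{proof}

The problem of finding the simplest diffeomorphism in an isotopy class goes back to Shub \cite{Sh1}. In \cite[\S4.2]{Sh2} he asks whether the algebraic lower bound for entropy is always realized, or at least approached; see also Farb and Looijenga \cite{FL}. When the manifold is not simply connected, one has to allow bounds other than the homological bound of Yomdin \cite{Y}. Theorem \ref{TorusTheorem} answers the realization question negatively for all homogeneous bounds at once, in the lowest possible dimension. Indeed, suppose $b$ is an isotopy invariant which bounds the entropy of $C^\infty$ diffeomorphisms from below and satisfies $b(f^n)=nb(f)$. Then $b(f)\le\gr(f)$ by 2), so by 1) no homeomorphism attains $b(f^n)$.

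The closest earlier results are those of Wang and Wilkinson \cite{WW1,WW2}. Using an idea which they trace to Fried, they give classes in dimensions four and higher in which no Smale or Axiom A diffeomorphism attains the homological bound. Their obstruction uses the hyperbolicity of the representative. In Theorem \ref{TorusTheorem} the representative is arbitrary.

Sphere bodies are the main test case in \cite{CO}, where the train track algorithm of Bestvina and Handel \cite{BH} is carried out by isotopies in one handlebody of the canonical Heegaard splitting. Optimal representatives can fail to exist here too.

\begin{thm}\label{SphereTheorem}
Every sphere body of genus at least $78$ has an orientation-preserving diffeomorphism $f$ with the following properties.

1) For each odd $n\ge1$, every automorphism $g$ homotopic to $f^n$ satisfies $h(g)>n\gr(f)$.

2) Some positive power $f^k$ is isotopic to a $C^\infty$ diffeomorphism of entropy $k\gr(f)$.

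\noindent Thus $f^k$ has an optimal representative, and $f$ does not.
\end{thm}

We make no attempt to minimize the numbers $16$ and $78$.

Here is the idea of the proofs. Starting with a link $L$ in a 3-manifold, we replace a neighborhood of each component by a block which carries a pseudo-Anosov map (Section \ref{Manifolds}). This is a 3-dimensional version of the geometric strata of \cite{BFH}. Any representative of the resulting class is semiconjugate, in the universal cover, to maps of two $\R$-trees (Section \ref{Trees}). The product of the trees contains open quadrants at its fixed point. If the preimage of a quadrant separates the two ends of a leaf, then long paths are forced to make detours, and the detours raise the entropy (Section \ref{Detours}). When the entropy is minimal, therefore, the preimage of each quadrant contains an invariant path. These paths assemble into a copy of the lifted link which is invariant up to link homotopy (Section \ref{Links}). In Sections \ref{TorusSection} and \ref{SphereSection} we choose links for which this is impossible.

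We do not settle the second half of Shub's question, which asks whether the bound can be approached.

\begin{question}
For the automorphisms $f$ of Theorems \ref{TorusTheorem} and \ref{SphereTheorem}, is the infimum of the entropy over the isotopy class equal to $\gr(f)$?
\end{question}

If it is, then the class contains no automorphism of least entropy. If it is not, then the infimum is not homogeneous under iteration. Neither happens on a surface.

\section{The manifolds and their automorphisms}\label{Manifolds}

We begin with a flat surface. Let $S\to\R^2/\Z^2$ be a cyclic cover of degree three which is totally ramified over the three points of order two and unramified elsewhere. Then $S$ has genus $4$, and it has three cone points, each of angle $6\pi$. Choose two of the three points over the origin and call them $z$ and $u$. These two points and the cone points are the {\it marked points}.

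Call the expanding eigendirection of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ {\it horizontal} and the contracting one {\it vertical}. A {\it prong} at a point is a horizontal or vertical ray issuing from it. Some positive power $A$ of this matrix lifts to an affine automorphism $\varphi$ of $S$ which fixes every marked point and preserves each prong at it. Let $\lambda>1$ be the larger eigenvalue of $A$, so that $h(\varphi)=\log\lambda$.

Let $F$ be the compact surface obtained from $S$ by replacing $z$ and $u$ with their circles of directions, $\partial_zF$ and $\partial_uF$. Let $H=\pi_1(F)$, based at the direction of a prong at $z$, and let $c\in H$ be the class of $\partial_zF$. The induced automorphism $\varphi_*$ of $H$ fixes $c$.

Collapsing each boundary line of the universal cover $\widetilde F$ to a point, called a {\it cusp}, we obtain a complete CAT(0) space $X$. Its {\it singular points} are the cusps and the cone points. Let $o$ be the cusp fixed by $c$, and let $\tilde\varphi\colon X\to X$ be the lift of $\varphi$ which preserves each prong at $o$. A horizontal {\it leaf} is a maximal connected union of horizontal segments, and similarly for vertical leaves. The two directions have irrational slope, so a leaf contains at most one singular point. We use the following standard facts, see \cite{FLP,Fa,St}.

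\smallskip
(F1) A geodesic of $X$ between two points is a finite union of straight segments. A horizontal leaf and a vertical leaf meet at most once.

(F2) The space of vertical leaves, metrized by the transverse measure, is an $\R$-tree. The projection to this tree is isometric on each horizontal leaf and takes each geodesic monotonically onto an arc. The same holds with the two directions exchanged.

(F3) The horizontal foliation of $S$ is minimal, so a given vertical segment is crossed by every sufficiently long nonsingular horizontal segment. Again the directions can be exchanged.
\smallskip

Define the {\it block} $W$ by gluing a solid torus to $F\times S^1$ along $\partial_uF\times S^1$, so that the $S^1$ fiber bounds a meridian disc. Then $\pi_1(W)=H$.

Now let $B$ be a closed 3-manifold, let $V=\pi_1(B)$, and let $L=L_1\cup\dots\cup L_r$ be a link in $B$ whose components, joined to the base point, represent elements $c_1,\dots,c_r\in V$ of infinite order. Form $M=M(B,L)$ by replacing a tubular neighborhood of each $L_i$ with a copy $W_i$ of $W$. The fiber is glued to a meridian of $L_i$, and $\partial_zF$ to a longitude. Put $G=\pi_1(M)$ and $H_i=\pi_1(W_i)$.

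\begin{lemma}\label{Sum}
The block $W$ is the connected sum of a sphere body of genus $8$ and a solid torus whose meridian is the fiber. Hence $M\cong B\,\#_{8r}(S^2\times S^1)$. The group $G$ is the amalgam of $V$ with the groups $H_i$, in which $c\in H_i$ is identified with $c_i$.
\end{lemma}

\begin{proof}
Let $F'$ be $F$ with $\partial_zF$ capped by a disc. Then $W$ is the exterior of a fiber in
\[
(F'\times S^1)\cup(\partial F'\times D^2)=\partial(F'\times D^2),
\]
which is a sphere body of genus $8$. The fiber bounds a disc, consisting of the annulus over an arc to $\partial F'$ together with a meridian disc, and this disc misses a nearby fiber. So the fiber is an unknot in a ball, with the zero framing. This gives the first two statements, and the last is van Kampen's theorem.
\end{proof}

\begin{defn}
An automorphism $\Phi$ of $G$ is {\it adapted}, with {\it exponent} $n\ge1$, if $\Phi(V)=V$ and there are a permutation $\sigma$ of $\{1,\dots,r\}$ and elements $v_i\in V$ such that $\Phi$ restricts on $H_i$ to $\varphi_*^n\colon H_i\to H_{\sigma(i)}$ followed by conjugation by $v_i$.
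\end{defn}

The simplest example is the automorphism $\Phi_0$ which is the identity on $V$ and is $\varphi_*$ on each $H_i$. It has very good representatives.

\begin{lemma}\label{Models}
(a) $\Phi_0$ is induced by a $C^\infty$ diffeomorphism $P$ with $h(P)=\log\lambda$.

(b) For each $\mu>\lambda$, $\Phi_0$ is induced by a $C^\infty$ diffeomorphism $P_\mu$ which is $\mu$-bi-Lipschitz for some Riemannian metric.

Both diffeomorphisms preserve orientation and are supported in the blocks.
\end{lemma}

\begin{proof}
In each case we construct a diffeomorphism of $F$ which induces $\varphi_*$ and is the identity near $\partial F$. We take its product with the identity of $S^1$ in each block, and extend by the identity. Near a marked point, $\varphi$ is the time-one map of the flow $A^t$.

(a) Replace all five marked points by their circles of directions. In polar coordinates $(s,\theta)$ the flow is generated by $\log\lambda\,(s\cos2\theta\,\partial_s-\sin2\theta\,\partial_\theta)$. Attach collars $-1\le s\le0$, and extend the field by the same formula multiplied by a cutoff function of $s$ which vanishes near $-1$. Cap the three collars at the cone points with discs. The resulting surface is a copy of $F$, and the time-one map of the field extends $\varphi$ smoothly over it. Along each flow line in a collar, either $\theta$ is strictly monotone and bounded, or $\theta$ is constant and $s$ is monotone. So invariant measures in the added parts are carried by fixed points. By the variational principle the entropy is $\log\lambda$.

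(b) Near each marked point replace $\varphi$ by $q\mapsto A^{\tau(\log|q|)}q$. Here $|q|$ is the distance to the marked point, $\tau$ is smooth and nondecreasing with $\tau'\le\epsilon$, and $\tau(\log|q|)$ equals $0$ near the marked point and $1$ outside a small disc. In flat coordinates the derivative is $A^\tau(I+E)$ with $\|E\|\le\epsilon\log\lambda$. For small $\epsilon$ we obtain a local diffeomorphism of $S$ of degree one, hence a diffeomorphism. It is the identity near the marked points, preserves their prongs, and induces $\varphi_*$. Its derivative and the inverse of its derivative have flat norm at most $\mu$. Use any metric on $M$ which is the flat product metric on the support of $P_\mu$.
\end{proof}

\section{Maps to trees}\label{Trees}

In this section and the next two, $M=M(B,L)$ is as above, $\Phi$ is an adapted automorphism with exponent $n$, and $\Lambda=\lambda^n$. We let $g$ be any automorphism of $M$ which has a lift $\tg$ to the universal cover $\tM$ satisfying $\tg\gamma=\Phi(\gamma)\tg$ for all $\gamma\in G$.

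The components of the preimages of the link exterior and of the blocks are arranged in $\tM$ according to the Bass--Serre tree of the amalgam. Collapse to a point each component over the link exterior, each component over the solid torus of a block, and each remaining fiber. We obtain an equivariant surjection $\rho\colon\tM\to Y$ with path-connected point preimages. The set $Y$ is a union of copies of $X$, called {\it sheets}, joined in a tree-like pattern at their cusps over $z$. We give $Y$ the path metric, for which $\rho$ is continuous. The sheets $X_i$ stabilized by the groups $H_i$ share the point $o$, whose stabilizer is $V$. The sheets through $o$ are the sheets $vX_i$ with $v\in V$.

Let $T^+$ be the metric completion of the tree of vertical leaves of $Y$, obtained by joining the trees of the sheets in the same pattern. Define $T^-$ in the same way from horizontal leaves. We write $q^\pm$ for the images in $T^\pm$ of a point or subset $q$ of $Y$. We denote $o^\pm$ simply by $o$, and we put $|t|=d(t,o)$ for $t\in T^\pm$.

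The maps $v_i\tilde\varphi^n\colon X_i\to v_iX_{\sigma(i)}$ extend to a homeomorphism $\Psi$ of $Y$ with $\Psi\gamma=\Phi(\gamma)\Psi$. It fixes $o$, and it induces maps of $T^\pm$, also called $\Psi$, which multiply distances by $\Lambda^{\pm1}$. In particular $|\Phi^k(\gamma)o|=\Lambda^k|\gamma o|$ in $T^+$. The left side is at most a constant times the word length of $\Phi^k(\gamma)$, so
\begin{equation}\label{GrowthBound}
\gr(g)\ge\log\Lambda.
\end{equation}

The semiconjugacies in the next lemma are those of Fathi \cite{Fa}, in our setting. The method goes back to Franks \cite{Fr} and Handel \cite{Ha}.

\begin{lemma}\label{Coarse}
There are continuous $G$-equivariant maps $\pi^\pm\colon\tM\to T^\pm$ with $\pi^\pm\tg=\Psi\pi^\pm$. There is a constant $R>0$, depending on $g$, such that the following hold for all $k\in\Z$, for both signs simultaneously.

(a) For each $q\in Y$ there is $m\in\tM$ with $d(\pi^\pm m,q^\pm)\le R\Lambda^{\pm k}$.

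(b) Any $m,m'\in\tM$ are joined by a path whose image under $\pi^\pm$ lies within $R\Lambda^{\pm k}$ of the arc $[\pi^\pm m,\pi^\pm m']$.

(c) Every loop in $\tM$ bounds a singular disc such that, for each point $m$ of the disc, some point $m'$ of the loop satisfies $d(\pi^\pm m,\pi^\pm m')\le R$.
\end{lemma}

\begin{proof}
Since $M$ is compact, the continuous equivariant maps $\tM\to T^+$ form a complete metric space under the supremum distance. It contains the map $m\mapsto\rho(m)^+$. The transformation $\pi\mapsto\Psi^{-1}\pi\tg$ is a contraction of this space, and we let $\pi^+$ be its fixed point. For $\pi^-$ use $\pi\mapsto\Psi\pi\tg^{-1}$. Let $R_0$ bound the distances $d(\pi^\pm m,\rho(m)^\pm)$.

It is enough to prove (a) and (b) for $k=0$, since we can move the given points by $\Psi^{-k}$ or $\tg^{-k}$ and apply $\tg^k$ to the result. For (a), take $m\in\rho^{-1}(q)$. For (b), each straight piece of the geodesic from $\rho(m)$ to $\rho(m')$ lifts to a path in a copy of $\widetilde F\times S^1$. Joining these paths within point preimages of $\rho$ gives a path from $m$ to $m'$ which $\rho$ maps into the geodesic. By (F2), its image under $\pi^\pm$ is within $2R_0$ of the required arc.

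For (c), use Lemma \ref{Sum} to cut $M$ along spheres into a holed copy of $B$ and holed 3-spheres. This divides $\tM$ into simply connected pieces, meeting along spheres in the pattern of a tree. Each piece is either compact, or is acted on cocompactly by a conjugate of $V$, which fixes a point of $T^\pm$. So the images of the pieces under $\pi^\pm$ have uniformly bounded diameter. The union of the pieces meeting a given loop is simply connected, and we fill the loop there.
\end{proof}

\begin{lemma}\label{Count}
Let $\alpha$ be a path in $\tM$, and let $\delta>0$ and $k,\theta\ge1$. Suppose that for each $j$ the set $\pi^+(\tg^{jk}\alpha)$ contains $\theta^j$ arcs of length $\delta$ with disjoint interiors. Then $h(g)\ge\frac1k\log\theta$.
\end{lemma}

\begin{proof}
On each arc choose an endpoint $t$ farthest from $o$. The final subarc of $[o,t]$ of length $\delta/2$ lies in the given arc. If two of the chosen points were less than $\delta/2$ apart, these subarcs would overlap. So the chosen points are $\delta/2$-separated.

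Lift a Riemannian metric from $M$. The map $\pi^+$ is uniformly continuous, so $\alpha$ contains $\theta^j$ points whose images under $\tg^{jk}$ are $\epsilon$-separated, where $\epsilon>0$ is independent of $j$. Thus the entropy of $\tg$ on the compact set $\alpha$, in the sense of Bowen, is at least $\frac1k\log\theta$. The supremum of this entropy over compact sets equals $h(g)$, because $\tM\to M$ is a Riemannian covering \cite[Theorem 8.12]{Wa}.
\end{proof}

\section{Detours and entropy}\label{Detours}

The constant $R$ can be arbitrarily large, so Lemma \ref{Coarse} says nothing at small scales. In this section we obtain information at those scales from the assumption $h(g)\le\log\Lambda$.

The prongs at $o$ divide each sheet through $o$ into open sectors of angle $\pi/2$, which we call {\it quadrants}. If $Q$ is a quadrant, then $Q^\pm$ lies in one component $D_Q^\pm$ of $T^\pm-\{o\}$. Consider the open set
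\[
U_Q=\{m\in\tM:\ \pi^+m\in D_Q^+\ \text{ and }\ \pi^-m\in D_Q^-\}.
\]
Call a point $q\in Q$ {\it deep} if $|q^+|\,|q^-|>4\Lambda R^2$, and put
\[
E(q)=\{m\in\tM:\ d(\pi^\pm m,q^\pm)<\tfrac12|q^\pm|\ \text{ for both signs}\}.
\]

\begin{lemma}\label{Color}
If $q\in Q$ is deep, then $E(q)$ is non-empty and lies in a single component of $U_Q$. This component is a locally constant function of $q$.
\end{lemma}

\begin{proof}
Since $q$ is deep, there is an integer $k$ with $R\Lambda^{\pm k}<\frac12|q^\pm|$ for both signs. By Lemma \ref{Coarse}(a), $E(q)$ is non-empty. Balls in a tree are convex, so by Lemma \ref{Coarse}(b) any two points of $E(q)$ are joined by a path along which $d(\pi^\pm m,q^\pm)<|q^\pm|$. This path lies in $U_Q$. Finally, a given point of $E(q)$ lies in $E(q')$ for all $q'$ close to $q$.
\end{proof}

We call this component the {\it color} of $q$. Every horizontal or vertical ray in $Q$ contains deep points, since one of $|q^+|$, $|q^-|$ is constant and positive along it while the other tends to infinity.

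\begin{proposition}\label{Leaves}
Suppose $h(g)\le\log\Lambda$. If a nonsingular leaf $\ell$ is contained in a quadrant $Q$, then all deep points of $\ell$ have the same color.
\end{proposition}

\begin{proof}
We treat a horizontal leaf. For a vertical leaf, replace $g$ by $g^{-1}$ and exchange the trees. Suppose that $q_0,q_1\in\ell$ are deep and have different colors.

The set $\ell^+$ is a line in $T^+$ which misses $o$, and $\ell^-$ is a point. Put $\eta=|\ell^-|>0$. Let $p\in\ell$ be the point at which $|p^+|$ is least, and let $K\subset\ell$ be a compact segment containing $q_0$, $q_1$ and $p$ in its interior. We first claim the following, for any path $\alpha$ in $\tM$ and any $\gamma\in G$.

\smallskip
$(*)$ {\it If $\pi^+(\alpha)\supset\gamma K^+$, and $\pi^-(\alpha)$ lies in the open ball of radius $\eta/2$ about $\gamma\ell^-$, then $\pi^+(\alpha)\supset\gamma[p^+,o]$.}
\smallskip

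By equivariance we may take $\gamma=1$. Then $\alpha$ meets both $E(q_0)$ and $E(q_1)$, so it cannot stay in $U_Q$. But $\pi^-(\alpha)\subset D_Q^-$. Hence $\pi^+(\alpha)$ leaves $D_Q^+$, and so contains $o$. This proves $(*)$. We think of $\gamma[p^+,o]$ as a detour forced on $\alpha$, and we shall count such detours.

Let $\mathcal X$ be the $G$-orbit of the sheet containing $Q$. For the rest of the proof, a {\it segment} is a compact horizontal segment without singular points in a sheet of $\mathcal X$. The geodesic from $p$ to $o$ has a non-vertical straight piece. A short horizontal segment through an interior point of this piece is a segment $J$ with $J^+\subset(p^+,o)$. Let $\delta$ be the length of $J$.

Thicken $K$ to a flat rectangle of height less than $\eta/4$, and apply (F3) to the image in $S$ of one of its vertical sides. We obtain a number $s_0$ such that every segment $I$ of length $s_0$ crosses a translate of the rectangle. That is, for some $\gamma\in G$,
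\begin{equation}\label{Cross}
I^+\supset\gamma K^+\quad\text{and}\quad d(I^-,\gamma\ell^-)<\eta/4.
\end{equation}

Given a constant $C$, say that a path $\alpha$ {\it covers} a segment $I$ if $\pi^+(\alpha)\supset I^+$ and $\pi^-(\alpha)$ lies within $C$ of $I^-$. There is a path $\alpha_0$ with $\pi^+(\alpha_0)\supset J^+$: apply Lemma \ref{Coarse}(a) to points far out on the two ends of a nonsingular leaf close to $J$, and join the resulting points. Fix $C\ge d(J^-,\ell^-)+\eta$ so large that $\alpha_0$ covers $J$. Then fix $k\ge1$ such that $\Psi^k$ preserves $\mathcal X$ and
\[
C\Lambda^{-k}<\eta/4,\qquad
\theta:=\lfloor\Lambda^k\rfloor+\lfloor\delta\Lambda^k/s_0\rfloor-2>\Lambda^k.
\]

Call a family of segments {\it separate} if all have length $\delta$ and their images in $T^+$ have disjoint interiors. We claim that if $\alpha$ covers a separate family $I_1,\dots,I_N$, then $\tg^k\alpha$ covers a separate family of $\theta N$ segments.

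The set $\pi^+(\tg^k\alpha)$ contains each arc $(\Psi^kI_j)^+$, and $\pi^-(\tg^k\alpha)$ lies within $C\Lambda^{-k}<\eta/4$ of each point $(\Psi^kI_j)^-$. Subdividing the segments $\Psi^kI_j$ therefore gives a separate family of $\lfloor\Lambda^k\rfloor N$ segments covered by $\tg^k\alpha$. Their images lie in the convex hull $\mathcal T$ of the $N$ arcs $(\Psi^kI_j)^+$. This hull is a finite tree with at most $2N$ endpoints, so it has fewer than $2N$ branch points.

The segments $\Psi^kI_j$ also contain $\lfloor\delta\Lambda^k/s_0\rfloor N$ non-overlapping segments of length $s_0$. For each of these choose $\gamma$ as in (\ref{Cross}). By $(*)$ and the choice of $C$, the path $\tg^k\alpha$ covers $\gamma J$. The points $\gamma p^+$ so obtained are distinct, since they lie in disjoint open arcs. Discard those which are branch points of $\mathcal T$. At each remaining point, both directions of $\mathcal T$ run along $\gamma\ell^+$, so the arc $\gamma[p^+,o]$ leaves $\mathcal T$ immediately. Arcs leaving a subtree at distinct points are disjoint. Hence the remaining arcs $\gamma J^+$ are disjoint from $\mathcal T$ and from one another. Adding the corresponding segments $\gamma J$ to our family proves the claim.

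By induction, $\tg^{jk}\alpha_0$ covers a separate family of $\theta^j$ segments. Lemma \ref{Count} gives $h(g)\ge\frac1k\log\theta>\log\Lambda$, contrary to hypothesis.
\end{proof}

\section{Invariant links}\label{Links}

We now use the position of the cone points of $S$. Each straight segment from $o$ toward a lattice point is interrupted at a half-lattice point, as in the constructions of unilluminable rooms \cite{To}. This lets us pass from leaf to leaf through the whole length of a quadrant.

\begin{proposition}\label{Component}
Suppose $h(g)\le\log\Lambda$. Then one can choose a component $C_Q$ of $U_Q$ for each quadrant $Q$, in such a way that $\tg C_Q=C_{\Psi Q}$ and $vC_Q=C_{vQ}$ for all $v\in V$.
\end{proposition}

\begin{proof}
Develop the sheet containing $Q$ into the plane, sending $o$ to the origin. Use horizontal and vertical coordinates $(x,y)$ which are both positive on the germ of $Q$. Order the points of the lattice $\frac12\Z^2$ with $x,y>0$ coordinatewise, and consider the minimal ones. They form a discrete non-empty set invariant under $A$. So we can list them as $s_k=(x_k,y_k)$, $k\in\Z$, with $x_k$ increasing and $y_k$ decreasing. No $s_k$ belongs to $\Z^2$, since $s_k/2$ would then be smaller.

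The rectangle $[0,x_{k+1}]\times[0,y_k]$ meets $\frac12\Z^2$ only in the origin, in $s_k$ on its top side, and in $s_{k+1}$ on its right side. So it lifts isometrically into the closure of $Q$, with a corner at $o$. We regard the $s_k$ as points of $Q$ by means of these lifts. Each is a cone point of angle $6\pi$.

List the horizontal prongs at $s_k$ in cyclic order as $\xi_0,\dots,\xi_5$, where $\xi_0$ runs along the top of the rectangle toward the vertical side of $Q$. The line $\xi_1\cup\xi_5$ separates the sheet. Let $\Sigma_k$ be the complementary component which does not meet $\xi_0$. By (F1), the frontier of $Q$ meets the horizontal leaf of $s_k$ in just one point, which lies on $\xi_0$. The frontier is connected, so it misses the closure of $\Sigma_k$. Therefore $\Sigma_k\subset Q$. Define $\Sigma_k'\subset Q$ in the same way from the vertical prongs at $s_k$.

We claim that all deep points of $\Sigma_k$ have one color. A nonsingular horizontal leaf which meets $\Sigma_k$ is contained in it, so it has a well-defined color by Proposition \ref{Leaves}. Let $q$ be any nonsingular point of $\Sigma_k$. At least one of the two horizontal rays from $q$ has no singular point. This ray stays in $\Sigma_k$ and contains a deep point $q'$. Every nonsingular horizontal leaf passing close enough to $q$ passes close to $q'$, and so has the color of $q'$ by Lemma \ref{Color}. Nonsingular leaves are dense, so their colors extend to a locally constant function on the nonsingular part of $\Sigma_k$. That part is connected, because singular points are isolated and have connected punctured neighborhoods. Hence all these leaves have the same color, and by Lemma \ref{Color} so do all deep points of $\Sigma_k$. The same argument applies to $\Sigma_k'$.

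At $s_k$, each of $\Sigma_k$ and $\Sigma_k'$ occupies an angle $4\pi$ out of $6\pi$. So their intersection contains a sector of angle $\pi/2$ bounded by two prongs. At the corner $(x_{k+1},y_k)$ of our rectangle, $\Sigma_k$ lies above the top side and $\Sigma_{k+1}'$ lies beyond the right side. So $\Sigma_k\cap\Sigma_{k+1}'$ contains the sector of angle $\pi/2$ opposite the rectangle. Each of these sectors contains horizontal rays, hence deep points. It follows that all the sets $\Sigma_k$ and $\Sigma_k'$ have a common color, which we call $C_Q$.

The map $\Psi$ and the elements of $V$ carry the sets $\Sigma_k$ of one quadrant to those of another, and deep points to deep points. Also $\tg E(q)=E(\Psi q)$ and $vE(q)=E(vq)$. The proposition follows.
\end{proof}

Let $\cL$ be the graph with a vertex for each quadrant, and with an edge for each prong at $o$, joining the two quadrants which the prong separates. It is a disjoint union of lines, one for each sheet through $o$. Both $V$ and $\Psi$ act on $\cL$. The action of $V$ is free and cocompact: the line $\cL_i$ belonging to $X_i$ has stabilizer $\langle c_i\rangle$, and $c_i$ translates it by four edges. Thus, as a $V$-space, $\cL$ is the preimage of $L$ in the universal cover of $B$.

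\begin{thm}[Invariant Link Theorem]\label{LinkTheorem}
Suppose $h(g)\le\log\Lambda$. Then there are a $V$-equivariant map $Z\colon\cL\to\tM$ and a $V$-equivariant homotopy from $Z$ to $\tg\circ Z\circ\Psi^{-1}$ in which the tracks of distinct components of $\cL$ are disjoint.
\end{thm}

\begin{proof}
We first assign disjoint open subsets of $\tM$ to the sheets through $o$. For such a sheet $X'$ and a point $t\in T^\pm$, put $\nu_{X'}(t)=|t|$ if $t$ lies in a component of $T^\pm-\{o\}$ which meets the image of $X'$. Otherwise put $\nu_{X'}(t)=-|t|$. These functions are 1-Lipschitz. Let
\[
\chi_{X'}=\nu_{X'}\circ\pi^++\nu_{X'}\circ\pi^-,\qquad O_{X'}=\{\chi_{X'}>0\}.
\]
For distinct sheets we have $\chi_{X'}+\chi_{X''}\le0$, so the sets $O_{X'}$ are pairwise disjoint. They are permuted by $V$, and $U_Q\subset O_{X'}$ for each quadrant $Q$ of $X'$. We shall keep the track of the line belonging to $X'$ inside $O_{X'}$. All choices below are made on representatives of the finitely many $V$-orbits and extended equivariantly.

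Choose a point $m_Q\in C_Q$, and a path $\beta_Q\colon[0,1]\to C_Q$ from $m_Q$ to $\tg\, m_{\Psi^{-1}Q}$. Extend these paths to all of $\R$ by the rule
\[
\beta_{\Psi Q}(t+1)=\tg\beta_Q(t).
\]
Each $\beta_Q$ lies in $U_Q$. As $t\to+\infty$ we have $|\pi^+\beta_Q(t)|\to\infty$ and $|\pi^-\beta_Q(t)|\to0$, uniformly in $Q$. As $t\to-\infty$ the signs are exchanged.

Let $j$ be a large integer, and let $e$ be an edge of $\cL$, joining quadrants $Q$ and $Q'$ of $X'$. Put $t_e=j$ if $e$ is horizontal and $t_e=-j$ if it is vertical. Join $\beta_Q(t_e)$ to $\beta_{Q'}(t_e)$ by a path $\alpha_e$ given by Lemma \ref{Coarse}(b) with $k=0$.

Suppose $e$ is horizontal. Then $D_Q^+=D_{Q'}^+$, so the arc $[\pi^+m_Q,\pi^+m_{Q'}]$ misses $o$. Its distance from $o$ is at least some $d_0>0$ independent of $e$. Hence $[\pi^+\beta_Q(j),\pi^+\beta_{Q'}(j)]$, which is the image of such an arc under $\Psi^j$, lies in $D_Q^+$ at distance at least $d_0\Lambda^j$ from $o$. So $\pi^+(\alpha_e)$ lies in $D_Q^+$ at distance at least $d_0\Lambda^j-R$ from $o$, while $\pi^-(\alpha_e)$ lies within $R+1$ of $o$. The same holds for vertical edges with the signs exchanged. Consequently, when $j$ is large enough, $\chi_{X'}>2R$ on the loop
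\begin{equation}\label{Loop}
\alpha_e\ \cup\ \beta_{Q'}[t_e,t_e+1]\ \cup\ \tg\alpha_{\Psi^{-1}e}\ \cup\ \beta_Q[t_e,t_e+1]
\end{equation}
for every edge $e$. By Lemma \ref{Coarse}(c), this loop is null-homotopic in $O_{X'}$.

Define $Z(Q)=m_Q$. On the edge $e$, let $Z$ follow $\beta_Q$ from time $0$ to time $t_e$, cross along $\alpha_e$, and return along $\beta_{Q'}$. Then $\tg Z\Psi^{-1}$ has the same description, with times $1$ and $t_e+1$ and with the path $\tg\alpha_{\Psi^{-1}e}$. Define the homotopy on the vertex $Q$ to be $\beta_Q[0,1]$. After cancelling back-tracks along $\beta_Q$ and $\beta_{Q'}$, the boundary of $e\times[0,1]$ maps to the loop (\ref{Loop}). So the homotopy extends over $e\times[0,1]$ within $O_{X'}$.
\end{proof}

\section{Automorphisms of sums with a 3-torus}\label{TorusSection}

Here we prove Theorem \ref{TorusTheorem}. Let $B=M'\#T^3$, and let $e_1,e_2,e_3$ be the standard basis of $\pi_1(T^3)\subset V$. Let $L_1$ and $L_2$ be disjoint straight circles in the $T^3$ summand, with $c_1=e_1$ and $c_2=e_2$. By Lemma \ref{Sum}, $M(B,L)$ is the manifold $M$ of the theorem. Write it as $B\#M_1\#M_2$, where $M_i$ is the sphere body summand of $W_i$. Then $H_i=\langle e_i\rangle*\pi_1(M_i)$.

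Choose a solid torus in $T^3$, with core in the class $e_3$, which contains the ball where $M_1$ is attached and misses the base point and the other two attaching balls. Let $D$ be the longitudinal Dehn twist in a collar of its boundary. This is the slide of $M_1$ around $e_3$. With the appropriate sign, $D_*$ conjugates $\pi_1(M_1)$ by $e_3$ and is the identity on $V$ and on $H_2$. Since $e_3$ commutes with $e_1$, it conjugates all of $H_1$ by $e_3$. Hence $D_*$ commutes with $\Phi_0$. We define
\[
f=D\circ P.
\]
The automorphism $f_*^n$ is adapted with exponent $n$. It is the identity on $V$, its permutation is trivial, and $v_1=e_3^n$, $v_2=1$.

\begin{lemma}\label{Lipschitz}
If a $C^1$ diffeomorphism of a closed Riemannian 3-manifold is $K$-bi-Lipschitz, then its entropy is at most $\log K$.
\end{lemma}

\begin{proof}
Ruelle's inequality \cite{Ru} bounds the entropy of an ergodic measure by the sum of its positive Lyapunov exponents. In dimension three there is at most one positive exponent, counted with multiplicity, either for the map or for its inverse. Now apply the variational principle.
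\end{proof}

\begin{proof}[Proof of Theorem \ref{TorusTheorem}]
We prove 2) first. Fix $\mu>\lambda$. The diffeomorphisms $f^n$ and $D^nP_\mu^n$ fix a ball about the base point and induce the same automorphism of $G$. The isotopy classes which fix such a ball and act trivially on $G$ form a finite group, generated by twists along spheres, see \cite[\S2]{HW} and \cite{Mc}. So $f^n$ is isotopic to $\psi_nD^nP_\mu^n$, where $\psi_n$ belongs to a fixed finite set of diffeomorphisms. The derivatives of $D^{\pm n}$ grow linearly in $n$, because $D$ is a shear of a collar. By Lemmas \ref{Models} and \ref{Lipschitz},
\[
h(\psi_nD^nP_\mu^n)\le n\log\mu+\log(C_\mu n)
\]
for some constant $C_\mu$. Letting $\mu$ tend to $\lambda$ slowly as $n\to\infty$, we obtain $f_n$ with $\limsup h(f_n)/n\le\log\lambda$. Together with Bowen's inequality and (\ref{GrowthBound}), this shows that $\gr(f)=\log\lambda$ and proves 2).

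Suppose 1) fails, so that some $g$ homotopic to $f^n$ has $h(g)\le n\log\lambda$. Then $g$ preserves orientation. Choose the lift $\tg$ corresponding to $\Phi=f_*^n$, and let $Z$ be given by Theorem \ref{LinkTheorem}. The lift commutes with $V$. The map $\Psi$ also commutes with $V$; it agrees with $e_3^n$ on $\cL_1$ and is the identity on $\cL_2$.

We work in $\widehat M=\tM/\langle e_1,e_2\rangle$. The element $e_3$ induces a covering translation $\tau$ of $\widehat M$, which generates a properly discontinuous action and acts trivially on $H_1(\widehat M)=\Z^2$. The lift $\tg$ induces an orientation-preserving homeomorphism $\hat g$ which commutes with $\tau$ and also acts trivially on $H_1$. The line $Z(\cL_i)$ projects to a loop $Z_i$ in the class $e_i$.

Let $\xi$ and $\zeta$ be disjoint singular 1-cycles in $\widehat M$, in the classes $e_1$ and $e_2$. Fix any cycle $\omega$ in the class $e_1$, and define
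\[
\lk(\xi,\zeta)=C\cdot\zeta,\quad\text{where $C$ is a 2-chain with }\partial C=\xi-\tau^i\omega\text{ and }i\gg0.
\]
This intersection number is independent of $C$, because $\zeta$ is homologous to its translates, and these eventually miss any given 2-cycle. It is independent of $i$ and $\omega$, because high translates of any given 2-chain miss $\zeta$. It is unchanged if either cycle is altered by a homology in the complement of the other. Finally $\lk(\hat g\xi,\hat g\zeta)=\lk(\xi,\zeta)$, since $\hat g\omega$ is another choice of $\omega$.

Put $l_j=\lk(\tau^jZ_1,Z_2)$ for $j\in\Z$. Theorem \ref{LinkTheorem} gives a homotopy from $\tau^{j+n}Z_1$ to $\hat g\tau^jZ_1$ and a homotopy from $Z_2$ to $\hat gZ_2$. Their tracks in $\widehat M$ are disjoint, because $\cL_1$ and $\cL_2$ lie in different $V$-orbits. Therefore
\begin{equation}\label{Periodic}
l_{j+n}=\lk(\hat g\tau^jZ_1,\hat gZ_2)=l_j\quad\text{for all }j.
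\end{equation}

On the other hand, $\widehat M$ contains a $\tau$-invariant copy of $T^2\times\R$ with a discrete family of balls removed. We may suppose the balls are small, and take straight circles $\omega$ and $\omega'$ in the classes $e_1$ and $e_2$, at heights which do not differ by an integer, such that $\omega'$ and the vertical annulus through $\omega$ miss the balls. When $|j|$ is large, $l_j=\lk(\tau^j\omega,\omega')$. The annulus meets $\omega'$ transversely in exactly one point. Hence $l_j=0$ for $j\gg0$ and $l_j=\pm1$ for $j\ll0$. This contradicts (\ref{Periodic}).
\end{proof}

\begin{remark}
Both factors of $f=D\circ P$ are optimal, since $h(D)=0$ and $h(P)=\gr(P)$, and they commute up to twists along spheres. So even for such a simple composition, best representatives of the factors cannot be replaced by a best representative of the product. In this sense the use of compositions in \cite{CO} cannot be avoided.
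\end{remark}

\section{Automorphisms of sphere bodies}\label{SphereSection}

For Theorem \ref{SphereTheorem} we replace the linking number by the invariant of Wu and Simon for the complete bipartite graph $K=K_{3,3}$, see \cite{Ta}. We recall its definition in the form needed.

Let $K_{ij}$, for $i,j\in\Z/3$, be the edge from the $i$th vertex of the first kind to the $j$th vertex of the second kind. An {\it almost embedding} is a continuous map $\iota\colon K\to\R^3$ under which disjoint edges have disjoint images. Put $\epsilon(i,i\pm1)=\pm1$. The chain
\[
\sum_{i\ne i',\ j\ne j'}\epsilon(i,i')\,\epsilon(j,j')\ K_{ij}\times K_{i'j'}
\]
is a cycle, since $\sum_{i'\ne i}\epsilon(i,i')=0$. Its image under $\iota\times\iota$ lies in the space of pairs of distinct points of $\R^3$, whose second homology group is $\Z$. Let $w(\iota)\in\Z$ be its class.

\begin{lemma}\label{Wu}
The integer $w(\iota)$ is odd. It is unchanged by homotopies through almost embeddings, and by orientation-preserving homeomorphisms of $\R^3$. It changes sign when $\iota$ is precomposed with the automorphism of $K$ exchanging two vertices of the first kind.
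\end{lemma}

\begin{proof}
Homotopy invariance is immediate. The homology group is generated by a point times a small sphere about it, so an orientation-preserving homeomorphism acts trivially on it. A transposition of the indices $i$ negates $\epsilon(i,i')$, and hence the cycle. For the parity, approximate $\iota$ by a generic piecewise linear map. Then $w(\iota)$ is a signed count of the crossings between disjoint edges in a planar projection. By van Kampen's theorem \cite{vK}, the number of such crossings is odd in every generic drawing of $K_{3,3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SphereTheorem}]
Let $B$ be a sphere body of genus at least $6$, and let $a_1,a_2,a_3,b_1,b_2,b_3$ be part of a basis of $V$. Let $L$ have nine components, representing the commutators $c_{ij}=[a_i,b_j]$. Then $M=M(B,L)$ is a sphere body whose genus exceeds that of $B$ by $72$.

Let $\sigma$ be the transposition of $1$ and $2$. Let $\Theta$ be the adapted automorphism of $G$ which exchanges $a_1$ and $a_2$, fixes the rest of the basis of $V$, and maps $H_{ij}$ to $H_{\sigma(i)j}$ by $\varphi_*$. By Laudenbach's theorem \cite{La}, the orientation-preserving mapping class group of $M$ maps onto $\mathrm{Out}(G)$ with finite kernel. Let $f$ be an orientation-preserving diffeomorphism inducing $\Theta$.

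Since $\Theta^2=\Phi_0^2$, the classes $f^{2j}P^{-2j}$ lie in the finite kernel. Two of them coincide, so $f^k$ is isotopic to $P^k$ for some $k>0$. With (\ref{GrowthBound}) and Lemma \ref{Models}(a), this gives $\gr(f)=\log\lambda$ and proves 2).

Suppose now that $n$ is odd, and that $g$ is homotopic to $f^n$ with $h(g)\le n\log\lambda$. Choose the lift $\tg$ corresponding to $\Phi=\Theta^n$, and let $Z$ be given by Theorem \ref{LinkTheorem}. A sphere body is the quotient of the domain of discontinuity of a Schottky group acting on $S^3$. So the end compactification $\tM\cup\partial G$ is $S^3$. The lift $\tg$ extends to an orientation-preserving homeomorphism of $S^3$ which acts on $\partial G$ by $\Phi$. It fixes the end $(b_1b_2)^\infty$, and we identify the complement of this end with $\R^3$.

Realize the free group $\langle a,b\rangle$ as the fundamental group of a hyperbolic one-holed torus with geodesic boundary $[a,b]$. The closure of its universal cover in the compactified hyperbolic plane is a disc. The boundary circle $\Gamma$ of this disc consists of $\partial\langle a,b\rangle$ and the translates of the axis of $[a,b]$. Fix an arc $\Gamma_0\subset\Gamma$ from $a^\infty$ to $b^\infty$. Fix also an identification of the axis with the line of quadrants at $o$ in $X$, matching the actions of $[a,b]$ and $c$.

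For each $i,j$, identify $\langle a,b\rangle$ with $V_{ij}=\langle a_i,b_j\rangle$. The translates of the axis are then identified with the lines $v\cL_{ij}$, $v\in V_{ij}$. Define $\iota_{ij}\colon\Gamma\to\R^3$ to be $Z$ on these lines and the inclusion on $\partial V_{ij}$. This map is continuous. Indeed, points on the lines which converge to an end can be written as $v_kx_k$, with $x_k$ in a compact set and with $v_k\in V_{ij}$ converging to that end, and then $v_kZ(x_k)$ converges to the same end.

Identifying each edge $K_{ij}$ with $\Gamma_0$, we assemble the $\iota_{ij}$ into a map $\iota\colon K\to\R^3$ which sends the vertices to the ends $a_i^\infty$ and $b_j^\infty$. If $i\ne i'$ and $j\ne j'$, then $\partial V_{ij}$ and $\partial V_{i'j'}$ are disjoint. Distinct lines of $\cL$ have disjoint images in $\tM$. So $\iota$ is an almost embedding.

Let $\sigma$ act on $K$ by $K_{ij}\mapsto K_{\sigma(i)j}$. Since $n$ is odd, $\Phi$ carries $V_{ij}$ to $V_{\sigma(i)j}$ and $\Psi$ carries $\cL_{ij}$ to $\cL_{\sigma(i)j}$, respecting our identifications. Hence $\tg\iota\sigma^{-1}$ agrees with $\iota$ on ends, and equals $\tg Z\Psi^{-1}$ on lines. Extend the homotopy of Theorem \ref{LinkTheorem} to be constant on ends. It is continuous by the argument just given, and it is a homotopy through almost embeddings from $\iota$ to $\tg\iota\sigma^{-1}$. By Lemma \ref{Wu},
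\[
w(\iota)=w(\tg\iota\sigma^{-1})=w(\iota\sigma^{-1})=-w(\iota),
\]
which is impossible for an odd integer. This proves 1).

Finally, if $g$ is isotopic to $f$, then $h(g^k)>k\log\lambda=h(P^k)$. So $g$ is not optimal.
\end{proof}

\begin{remark}
An orientation-reversing homeomorphism of $\R^3$ negates $w$. The same proof therefore shows that every orientation-reversing automorphism of this sphere body which induces $\Phi_0$ has entropy greater than $\log\lambda$. One such automorphism is the composition of $P$ with reflection in the canonical Heegaard surface of \cite{CO}. Thus two classes can induce the same outer automorphism of the free group, with Bowen's bound attained in one and not in the other.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BFH} M.~Bestvina, M.~Feighn and M.~Handel. The Tits alternative for $\mathrm{Out}(F_n)$ I: Dynamics of exponentially-growing automorphisms. {\em Ann. of Math.}, 151:517--623, 2000.

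\bibitem{BH} M.~Bestvina and M.~Handel. Train tracks and automorphisms of free groups. {\em Ann. of Math.}, 135:1--51, 1992.

\bibitem{Bo} R.~Bowen. Entropy and the fundamental group. In {\em The structure of attractors in dynamical systems}, Lecture Notes in Math. 668, pages 21--29. Springer, 1978.

\bibitem{CO} L.~N. Carvalho and U.~Oertel. A classification of automorphisms of compact 3-manifolds. arXiv:math/0510610, 2005.

\bibitem{FL} B.~Farb and E.~Looijenga. Entropy-minimizing diffeomorphisms of pseudo-Anosov type on K3 surfaces. arXiv:2507.13139, 2025.

\bibitem{Fa} A.~Fathi. Homotopical stability of pseudo-Anosov diffeomorphisms. {\em Ergodic Theory Dynam. Systems}, 10:287--294, 1990.

\bibitem{FLP} A.~Fathi, F.~Laudenbach and V.~Po\'enaru. {\em Travaux de Thurston sur les surfaces}. Ast\'erisque 66--67, 1979.

\bibitem{Fr} J.~Franks. Anosov diffeomorphisms. {\em Proc. Sympos. Pure Math.}, 14:61--93, 1970.

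\bibitem{Ha} M.~Handel. Global shadowing of pseudo-Anosov homeomorphisms. {\em Ergodic Theory Dynam. Systems}, 5:373--377, 1985.

\bibitem{HW} A.~Hatcher and N.~Wahl. Stabilization for mapping class groups of 3-manifolds. {\em Duke Math. J.}, 155:205--269, 2010.

\bibitem{vK} E.~R. van Kampen. Komplexe in euklidischen R\"aumen. {\em Abh. Math. Sem. Univ. Hamburg}, 9:72--78, 1933.

\bibitem{Ko} T.~Kobayashi. Homeomorphisms of 3-manifolds and topological entropy. {\em Osaka J. Math.}, 22:289--297, 1985.

\bibitem{La} F.~Laudenbach. Sur les 2-sph\`eres d'une vari\'et\'e de dimension 3. {\em Ann. of Math.}, 97:57--81, 1973.

\bibitem{Mc} D.~McCullough. Topological and algebraic automorphisms of 3-manifolds. In {\em Groups of self-equivalences and related topics}, Lecture Notes in Math. 1425, pages 102--113. Springer, 1990.

\bibitem{Ru} D.~Ruelle. An inequality for the entropy of differentiable maps. {\em Bol. Soc. Brasil. Mat.}, 9:83--87, 1978.

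\bibitem{Sh1} M.~Shub. Dynamical systems, filtrations and entropy. {\em Bull. Amer. Math. Soc.}, 80:27--41, 1974.

\bibitem{Sh2} M.~Shub. All, most, some differentiable dynamical systems. In {\em Proceedings of the International Congress of Mathematicians, Madrid}, volume III. European Math. Soc., 2006.

\bibitem{St} K.~Strebel. {\em Quadratic differentials}. Springer, 1984.

\bibitem{Ta} K.~Taniyama. Homology classification of spatial embeddings of a graph. {\em Topology Appl.}, 65:205--228, 1995.

\bibitem{To} G.~W. Tokarsky. Polygonal rooms not illuminable from every point. {\em Amer. Math. Monthly}, 102:867--879, 1995.

\bibitem{Wa} P.~Walters. {\em An introduction to ergodic theory}. Springer, 1982.

\bibitem{WW1} Z.~W. Wang and A.~Wilkinson. Entropy realization, reduction, and nonattainment in Kummer mapping classes. arXiv:2612.00322, 2026.

\bibitem{WW2} Z.~W. Wang and A.~Wilkinson. Smale fittings of minimal entropy in dimension at least six. arXiv:2612.00799, 2026.

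\bibitem{Y} Y.~Yomdin. Volume growth and entropy. {\em Israel J. Math.}, 57:285--300, 1987.

\end{thebibliography}

\end{document}
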